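\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Acris}{\mathbf{A}_{\mathrm{cris}}}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Mat}{Mat}

\title{$p$-adic Hodge theory in families over arbitrary $p$-adic fields}
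\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a family of representations of $\Gal_K$ with coefficients in an affinoid algebra $A$. For $K/\Q_p$ finite, Bellovin showed that the Hodge--Tate, de Rham, semi-stable and crystalline loci with bounded weights are closed subspaces of $\Sp(A)$, over which the periods of $V$ form vector bundles. We prove this for every complete discretely valued field $K$ of mixed characteristic, with no condition on the residue field, and we obtain the $p$-adic monodromy theorem for families over such fields. We also show that a family with a full set of periods is admissible, which answers a question of Bellovin. In place of $(\varphi,\Gamma)$-modules we use an inequality of Ax, and this handles Hodge--Tate periods over every complete valued field. Finally, we show that discreteness cannot be dropped in the semi-stable and crystalline cases.
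\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $K$ be a complete valued extension of $\Q_p$. By a \emph{family} we mean a projective module $V$ of finite rank $d$ over a $\Q_p$-affinoid algebra $A$, with a continuous $A$-linear action of $\Gal_K$. For $\ast\in\{\HT,\dR,\st,\cris\}$, put $K_\ast=\B_\ast^{\Gal_K}$ and
\[
\D_\ast(V)=\bigl((A\ho\B_\ast)\otimes_AV\bigr)^{\Gal_K}.
\]
The family is \emph{$\B_\ast$-admissible} if $\D_\ast(V)$ is projective of rank $d$ over $A\ho K_\ast$ and the map
\[
\alpha_V:(A\ho\B_\ast)\otimes_{A\ho K_\ast}\D_\ast(V)\longrightarrow(A\ho\B_\ast)\otimes_AV
\]
is an isomorphism.

Building on work of Berger and Colmez~\cite{bc}, Bellovin proved that admissibility with weights in a fixed interval is a closed condition on $\Sp(A)$ and can be tested on artinian points. She also stratified $\Sp(A)$ by the number of Hodge--Tate or de Rham periods of bounded weight \cite[Theorems 1.1.3--1.1.6]{bel}. Shah~\cite{shah} found similar stratifications of reduced spaces. Bellovin's theorems assume that $K/\Q_p$ is finite, because they rest on the overconvergence of families, and she notes that her cohomological arguments would need a discrete valuation even without this. Mikami~\cite{mikami} has recently enlarged the class of coefficients, again with $K/\Q_p$ finite.

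Here we remove the finiteness assumption. In the first four theorems, \emph{$K$ is any complete discretely valued field of mixed characteristic}. Its residue field $k$ may be infinite or imperfect, and $[k:k^p]$ may be infinite. For imperfect $k$ we use the period rings of Hyodo, Brinon and Ohkubo \cite{hyodo,brinon,ohkubo}, recalled in section~\ref{rings}.

The first theorem says that periods of bounded weight are represented by a coherent sheaf. Put $A_K=A\ho_{\Q_p}K$. For $\ast\in\{\HT,\dR\}$ and a Banach $A_K$-algebra $R$, set
\[
\D_\ast^{[a,b]}(V,R)=\bigl((V\otimes_AR)\ho_K(t^a\B_\ast^+/t^a\Fil^{b-a+1}\B_\ast^+)\bigr)^{\Gal_K}.
\]

\begin{thm}\label{A}
Let $\ast\in\{\HT,\dR\}$. There is a finite $A_K$-module $Q$ with
\[
\D_\ast^{[a,b]}(V,R)=\Hom_{A_K}(Q,R),
\]
functorially in the Banach $A_K$-algebra $R$. Moreover, $\Sp(A_K)$ is stratified by Zariski-locally closed subspaces $Y_r$ with the following properties.
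\begin{enumerate}
\item A point with values in a finite local $K$-algebra $R$ factors through $Y_r$ if and only if $\D_\ast^{[a,b]}(V,R)$ is free of rank $r$.
\item Over $Y_r$ these periods form a vector bundle of rank $r$, compatibly with every base change.
\end{enumerate}
\end{thm}

In particular, these periods are compatible with arbitrary analytic extension of the coefficient field. We turn next to admissible loci.

\begin{thm}\label{B}
Let $\ast\in\{\HT,\dR,\st,\cris\}$. There is a quotient $A_\ast^{[a,b]}$ of $A$ such that a map from $A$ to a $\Q_p$-finite algebra $B$ factors through $A_\ast^{[a,b]}$ exactly when $V_B=V\otimes_AB$ is $\B_\ast$-admissible with Hodge--Tate weights in $[a,b]$. The family $V\otimes_AA_\ast^{[a,b]}$ is $\B_\ast$-admissible.
\end{thm}

\begin{thm}\label{C}
Let $\ast\in\{\HT,\dR,\st,\cris\}$. The following are equivalent:
\begin{enumerate}
\item $V_B$ is $\B_\ast$-admissible for every $\Q_p$-finite $A$-algebra $B$;
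\item $\D_\ast(V)$ contains a projective $A\ho K_\ast$-module of rank $d$;
\item $V$ is $\B_\ast$-admissible.
\end{enumerate}
When they hold, the weights of the $V_B$ are bounded, and $\D_\ast(V)$ commutes with base change to every Banach $A$-algebra.
\end{thm}

The implication (2)$\Rightarrow$(3) settles a question raised after \cite[Theorem 1.1.4]{bel} for $K/\Q_p$ finite. Note also that (1) involves no bound on the weights.

\begin{thm}\label{D}
If $V$ is a de Rham family, then $V|_{\Gal_L}$ is a semi-stable family for some finite extension $L/K$.
\end{thm}

It remains to ask whether the valuation has to be discrete. The answer depends on the period ring. Let $C$ be the completed algebraic closure of $K$.

\begin{thm}\label{E}
\begin{enumerate}
\item Let $K$ be any complete valued extension of $\Q_p$. For each $j$, the functor $R\mapsto((V\otimes_AR)\ho_KC(j))^{\Gal_K}$ is $\Hom_{A_K}(Q_j,R)$ for a finite $A_K$-module $Q_j$. There is a quotient $A'$ of $A$ whose $\Q_p$-finite points $B$ are those for which $C\otimes_{\Q_p}V_B$ is a sum of copies of $C(-j)$ with $a\le j\le b$. There are finite projective $A'_K$-modules $D_j$ and an equivariant isomorphism
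\[
(A'\ho C)\otimes_AV\cong\bigoplus_{j=a}^b\bigl(A'\ho C(-j)\bigr)\otimes_{A'_K}D_j.
\]
\item Let $K$ be the completion of an algebraic extension of $\Q_p$, with residue field $k$. Assume that $\B_{\st}^{\Gal_K}=W(k)[1/p]$ and that $C(j)^{\Gal_K}=0$ for $j\ne0$. If $K$ is not discretely valued, there is a family of rank $2$ over $\Q_p\langle z\rangle$ which is crystalline with weights $-1,0$ at every point with $|z|<1$, and is not semi-stable at $z=1$.
\end{enumerate}
\end{thm}

The assumptions in (2) say that the period rings have their usual invariants. They hold for the completion of the maximal tame extension of $\Q_p$. Among the fields satisfying them, the semi-stable and crystalline cases of Theorem~\ref{B} therefore hold exactly for the discretely valued ones.

The proof of Theorem~\ref{A} uses no decompletion. Ax's inequality bounds the coboundary map of $C$ from below modulo its kernel, by a constant that does not change when the field is enlarged. Over a large enough field $V$ is close to trivial, so its coboundary map is a small perturbation of that of $C$, and the usual argument from Fredholm theory applies. Theorem~\ref{rep} states this axiomatically. It supplies, for Hodge--Tate and de Rham periods, a formalism in families of the kind discussed in \cite[Appendix A.1]{bel}.

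\begin{remark}
Some special cases are close to earlier work. For perfect $k$, the Hodge--Tate case can be approached through Sen's operator in families~\cite{sen}, and the existence of $A_{\st}^{[a,b]}$ and $A_{\cris}^{[a,b]}$ can be deduced from T.~Liu's theorem on limits of torsion semi-stable representations~\cite{liu07}. Moon~\cite{moon} has an analogue of Liu's theorem for crystalline local systems. Like Liu, we rely on estimates for Kisin modules that are uniform in the rank, and our equations for the semi-stable locus are in the spirit of Ramakrishna~\cite{ram}. Comparing a single representation with its restriction to a field with perfect residue field is the method of Morita \cite{morita1,morita2} and Ohkubo~\cite{ohkubo}. Theorem~\ref{D} for $A=\Q_p$ is Ohkubo's theorem, which we use.
\end{remark}

We do not extend the description of $\D_\ast(V)$ by $(\varphi,\Gamma)$-modules given in \cite{bel}, and we do not consider de Rham periods over fields that are not discretely valued.

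\subsection{Structure of this paper}

In section~\ref{prelim} we collect facts about Banach spaces, affinoid algebras and period rings. In section~\ref{functors} we prove the representability criterion and Theorem~\ref{A}. In section~\ref{loci} we construct the admissible loci and prove Theorems \ref{B}, \ref{C} and \ref{D}. In section~\ref{dense} we prove Theorem~\ref{E}.

\subsection*{Notation and conventions}

We normalize $|p|=p^{-1}$. Unadorned completed tensor products are over $\Q_p$, and Banach algebras are commutative. The Hodge--Tate weights of a representation $W$ are the degrees in which $\D_{\HT}(W)$ is non-zero, so the cyclotomic character $\chi$ has weight $-1$. For $\Q_p$-finite $B$, admissibility of $V_B$ refers to the underlying $\Q_p$-representation.

\section{Preliminaries}\label{prelim}

\subsection{Banach spaces and affinoid algebras}\label{banach}

Let $M$ be a Banach space over a complete valued extension $K$ of $\Q_p$. If $K$ is discretely valued or $M$ is of countable type, then $M$ is isomorphic to a space $c_0(I,K)$, and every closed subspace is the image of a projector of norm at most $p$ \cite[Chapter 2]{pgs}.

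We use two consequences for a $\Q_p$-affinoid algebra $A$. First, the functor $A\ho-$ preserves injections and commutes with taking invariants. Second, let $z$ lie in a direct summand of $A\ho Z$, where $Z$ is a $\Q_p$-Banach space. The coordinates of $z$ generate an ideal of $A$, and $z$ vanishes after a base change $A\to A'$ exactly when this ideal maps to zero. Thus the vanishing of any set of such elements is a \emph{closed condition} on $\Sp(A)$.

If we choose one maximal ideal containing each associated prime of an affinoid algebra, the algebra injects into the product of its completions at these ideals. In particular, a quotient of $A$ is determined by its $\Q_p$-finite points.

The next lemma is a variant of \cite[Lemma 5.2.1]{bel}.

\begin{lemma}\label{artin}
Let $Q$ be a finite module over an artin local ring $R$. If $\Hom_R(Q,R)$ is free of rank $r$, then so is $Q$.
\end{lemma}
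\begin{proof}
Choose a surjection $R^m\to Q$ with $m$ minimal. Then $\Hom_R(Q,R)\subset R^m$ contains the socle of $R^m$. Comparing socles gives $r=m$, and comparing lengths gives $\Hom_R(Q,R)=R^m$. So all the relations vanish.
\end{proof}

\begin{lemma}\label{points}
Let $Z$ be a reduced irreducible $\Q_p$-affinoid space.
\begin{enumerate}
\item $Z$ is not a countable union of proper Zariski-closed subsets.
\item If $\Delta\subset Z_K$ is Zariski-closed and nowhere dense, then the fiber of $Z_K$ over some point of $Z$ does not meet $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $Z$ has a smooth point, $Z_E$ has an affinoid open which is a polydisc, for some finite $E/\Q_p$. A non-zero convergent power series over a complete extension of $E$ vanishes on a closed nowhere dense subset of $\mathcal O_E^n$. Part (1) follows from Baire's theorem, and (2) follows by considering the finitely many factors of $E\otimes_{\Q_p}K$.
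\end{proof}

\begin{thm}[Ax \cite{ax}]\label{ax}
Put $c_0=p^{p/(p-1)^2}$. For every complete valued extension $K$ of $\Q_p$, every algebraic extension $L/K$ and every $x\in C$,
\[
\inf_{y\in L}|x-y|\le c_0\sup_{g\in\Gal_L}|gx-x|.
\]
\end{thm}

\subsection{Rings of $p$-adic Hodge theory}\label{rings}

Let $K$ be discretely valued. We write $\B_\ast^\nabla$ for the rings that Fontaine~\cite{fontaine} builds from $C$. Choose a Cohen ring of $k$ inside $\mathcal O_K$, with fraction field $K_0$. Choose elements $s_j$ ($j\in J$) of it lifting a $p$-basis of $k$, together with compatible systems $s_j^\flat$ of $p$-power roots. Let $\varphi$ be the Frobenius lift on $K_0$ with $\varphi(s_j)=s_j^p$.

Let $K_0^{\pf}$ be the completion of $K_0(s_j^{1/p^\infty})_{j\in J}$, and put $K^{\pf}=K\otimes_{K_0}K_0^{\pf}$. This is a complete discretely valued field with perfect residue field, and its period rings are the $\B_\ast^\nabla$. Put $u_j=s_j-[s_j^\flat]$. The letter $I$ will denote a finitely supported multi-index on $J$. We take the following from \cite[\S3]{ohkubo}; see \cite{brinon} for finite $J$.

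\begin{enumerate}
\item[(R1)] The $K$-algebra $\B_{\dR}^+$ consists of the series $\sum b_Iu^I$ with $b_I\in\B_{\dR}^{\nabla+}$ such that, for each $n$, the $b_I$ with $|I|=n$ tend to $0$. It is complete for the filtration in which $t$ and the $u_j$ have degree $1$, and each $\B_{\dR}^+/\Fil^n$ is a $K$-Banach space with a continuous action of $\Gal_K$. The graded piece $\gr^n$ has the topological $C$-basis $t^{n-|I|}u^I$ with $|I|\le n$. We set $\B_{\HT}^+=\bigoplus_n\gr^n$, filtered by degree. These rings are unchanged by a finite extension of $K$.
\item[(R2)] The $K_0$-algebra $\B_{\cris}^+$ consists of the series $\sum b_Iu^I/I!$ with $b_I\to0$ in the Banach space $\B_{\cris}^{\nabla+}$, and $\B_{\st}^+=\B_{\cris}^+[\log[p^\flat]]$. Both carry a Frobenius extending those of $K_0$ and $\B_{\cris}^{\nabla+}$. In all cases $\B_\ast=\B_\ast^+[1/t]$.
\item[(R3)] The rings $\B_\ast$ are $(\Q_p,\Gal_K)$-regular in Fontaine's sense. In particular, they are domains with $(\Frac\B_\ast)^{\Gal_K}=K_\ast$, where $K_{\HT}=K_{\dR}=K$ and $K_{\st}=K_{\cris}=K_0$. The map $K\otimes_{K_0}\B_{\st}\to\B_{\dR}$ is injective. Admissibility of a representation does not depend on the choices above, and is preserved by finite extension of $K$.
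\item[(R4)] The derivations $\partial_j=\partial/\partial u_j$ commute with $\Gal_K$. On $\B_{\dR}$ they extend the derivations $\partial/\partial s_j$ of $K$, and on $\B_{\st}$ they satisfy $\partial_j\varphi=ps_j^{p-1}\varphi\partial_j$.
\end{enumerate}

Setting $u_j=0$ defines a $\Gal_{K^{\pf}}$-equivariant homomorphism $\ev:\B_\ast\to\B_\ast^\nabla$. It commutes with $\varphi$ and extends the inclusion $K_\ast\subset K_\ast^{\pf}$. We have Taylor's formula
\begin{equation}\label{taylor}
x=\sum_I\ev(\partial^Ix)\,u^I/I!.
\end{equation}
If $k$ is perfect, then $J$ is empty and $\B_\ast=\B_\ast^\nabla$. Bellovin uses $\B_{\max}$ in place of $\B_{\cris}$. Our results hold with that convention too, since $\B_{\cris}\subset\B_{\max}$ and $K\otimes_{K_0}\B_{\max}[\log[p^\flat]]$ injects into $\B_{\dR}$.

Each $\B_\ast$ is obtained from Banach spaces by inverse limits and rising unions, and $A'\ho\B_\ast$ is defined term by term for any Banach algebra $A'$. Its ring of invariants is $A'\ho K_\ast$. If $K'$ is the residue field of $A\ho K_\ast$ at a maximal ideal, there is a map $A\ho\B_\ast\to K'\otimes_{K_\ast}\B_\ast$. Hence a map of finite $A\ho K_\ast$-modules is surjective if it becomes surjective over $A\ho\B_\ast$.

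Say that $K$ is \emph{constantly ramified} if it has a uniformizer $\pi$ which is algebraic over $W(\bigcap_nk^{p^n})[1/p]$. By Epp's theorem~\cite{epp}, every $K$ has a constantly ramified finite extension. For such a field $\partial_j\pi=0$. Moreover, the residue field of $K(\mu_{p^\infty})$ is separable over $k$. Indeed, a finite extension of $W(\bigcap_nk^{p^n})[1/p](\pi)$ is an unramified extension followed by an Eisenstein one, and the Eisenstein polynomial stays Eisenstein over the corresponding unramified extension of $K$.

\section{The functors $\D_\ast^{[a,b]}(V)$}\label{functors}

\subsection{A representability criterion}

Let $K$ be a complete valued extension of $\Q_p$, let $G$ be a profinite group, and let $M$ be a $K$-Banach space with a continuous $K$-linear action of $G$. We assume either that $K$ is discretely valued, or that $M$ is of countable type and $G$ is metrizable. Then section~\ref{banach} applies to $M$ and to the space $\mathcal C(G,M)$ of continuous functions.

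\begin{definition}
We call $M$ an \emph{Ax module} if there is a constant $c$ with the following property. Every neighborhood of $1$ in $G$ contains an open subgroup $G'$ for which there exist a $G'$-invariant norm defining the topology of $M$, and a closed subspace $M_1$ of finite codimension, such that
\[
|x|\le c\sup_{g\in G'}|gx-x|\qquad\text{for all }x\in M_1.
\]
\end{definition}

\begin{thm}\label{rep}
Suppose that $M$ has a finite filtration by closed $G$-stable subspaces whose quotients are Ax modules. Let $R$ be a $K$-affinoid algebra and $V$ a finite projective $R$-module with a continuous action of $G$. There is a finite $R$-module $Q$ such that
\[
\bigl((V\otimes_RR')\ho_KM\bigr)^G=\Hom_R(Q,R'),
\]
functorially in the Banach $R$-algebra $R'$.
\end{thm}
\begin{proof}
Consider the coboundary map
\[
\delta:V\ho_KM\to V\ho_K\mathcal C(G,M),\qquad \delta(y)(g)=gy-y.
\]
Call a continuous $R$-linear map $f$ \emph{left Fredholm} if there is a continuous $R$-linear map $S$ such that $1-Sf$ factors continuously through a finite free module. We claim that $\delta$ is left Fredholm. The property passes to direct summands, so after adding a summand with trivial action we may assume that $V=R^r$. Let $\rho(g)$ be the matrix of $g$.

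Suppose first that $M$ is an Ax module. Choose $G'$ as in the definition, so small that $\sup_{g\in G'}\|\rho(g)-1\|<(pc)^{-1}$. The coboundary map $M_1\to\mathcal C(G',M)$ is a closed embedding, and it has a left inverse $s$ of norm at most $pc$. Extend $s$ linearly to $V$, and precompose it with restriction from $G$ to $G'$. For $g\in G'$ the actions $\rho(g)\otimes g$ and $1\otimes g$ differ in norm by at most $\|\rho(g)-1\|$. Hence the endomorphism $s\delta$ of $V\ho_KM_1$ satisfies $\|s\delta-1\|<1$, and it is invertible. With $S=(s\delta)^{-1}s$, the map $1-S\delta$ factors through $V\otimes_K(M/M_1)$.

Now let $M$ be an extension of $M''$ by $M'$, and assume the claim for both. The extension splits as a sequence of Banach spaces, so $\delta$ is triangular. We may then take
\[
\delta=\begin{pmatrix}\delta'&\beta\\0&\delta''\end{pmatrix},\qquad
S=\begin{pmatrix}S'&-S'\beta S''\\0&S''\end{pmatrix}.
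\]
This proves the claim.

Write $1-S\delta=iq$, with $q:V\ho_KM\to R^m$ and $i:R^m\to V\ho_KM$. This identity persists over $R'$. There $q$ and $i$ are inverse bijections between $\ker\delta$ and
\[
\{z\in R'^m: qi(z)=z,\ \delta i(z)=0\}.
\]
The target of $\delta$ is a direct summand of some $c_0(\Sigma,R)$. So these conditions say that $z$ is killed by a set of linear forms with coefficients in $R$, independent of $R'$. Let $Q$ be the quotient of $\Hom_R(R^m,R)$ by the span of these forms.
\end{proof}

\subsection{Hodge--Tate and de Rham periods}

\begin{lemma}\label{axC}
Let $K$ be any complete valued extension of $\Q_p$, and let $H$ be a closed normal subgroup of $\Gal_K$ on which $\chi$ is trivial. Assume that $K$ is discretely valued or that $G=\Gal_K/H$ is metrizable. Then $C^H(n)$ is an Ax module for $G$, for every $n\in\Z$.
\end{lemma}
\begin{proof}
If $G$ is metrizable, then $C^H$ is the closure of a countable union of finite extensions of $K$, so it is of countable type. Let $G'$ be an open subgroup with $\sup_{g\in G'}|\chi(g)^n-1|<(pc_0)^{-1}$, and let $K'$ be its fixed field. Choose a $K$-linear projector $\lambda:C^H\to K'$ of norm at most $p$. For $x\in\ker\lambda$ and $y\in K'$ we have $x=(1-\lambda)(x-y)$. So Theorem~\ref{ax} gives
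\[
|x|\le pc_0\sup_{g\in G'}|gx-x|
\le pc_0\sup_{g\in G'}\max\bigl(|\chi(g)^ngx-x|,\ |\chi(g)^n-1|\,|x|\bigr).
\]
The second term can be dropped by the choice of $G'$. Take $M_1=\ker\lambda$.
\end{proof}

When $J$ is finite, $\gr^n$ is a successive extension of finitely many twists of $C$, and nothing more is needed. The next lemma covers arbitrary $J$.

\begin{lemma}\label{axgr}
If $K$ is discretely valued, then $t^a\gr^n$ is an Ax module for $\Gal_K$.
\end{lemma}
\begin{proof}
Take $G'=\Gal_{K'}$, where $K'$ is a large constantly ramified finite extension of $K$, and use the coordinates $s_j,u_j$ of $K'$. Put $w_j=-u_j/s_j\in\gr^1$. Then $g(w_j)=w_j+c_j(g)t$, where $c_j:G'\to\Z_p$ is the Kummer cocycle of $s_j^\flat$. So the norm for which the monomials $t^{a+n-|I|}w^I$ are orthonormal is $G'$-invariant.

Let $L=K'(\mu_{p^\infty})$ and $L_\infty=L(s_j^{1/p^\infty})_{j\in J}$. The $s_j$ remain $p$-independent in the residue field of $L$. Hence the monomials $s^\nu$, with $\nu_j\in\Z[1/p]\cap[0,1)$ almost all zero, form an orthonormal basis of $L_\infty$ over $L$. In particular, there are $\gamma_j\in\Gal_L$ with $c_j(\gamma_j)=1$ and $c_i(\gamma_j)=0$ for $i\ne j$.

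Let $x\in t^a\gr^n$ and $\epsilon>\sup_{g\in G'}|gx-x|$. Below, the constants implied by $O(\epsilon)$ depend only on $p$ and $n$. The group $\Gal_{L_\infty}$ acts only on the coefficients of $x$. By Theorem~\ref{ax}, $x=\sum_\nu s^\nu x_\nu+O(\epsilon)$ for finitely many polynomials $x_\nu$ with coefficients in $L$.

Let $U_j$ be the substitution $w_j\mapsto w_j+t$, so that $(U_j-1)^{n+1}=0$. Applying $\gamma_j-1$ gives
\[
(\zeta U_j-1)x_\nu=O(\epsilon),
\]
where $\zeta$ is a $p$-power root of unity which is non-trivial exactly when $\nu_j\ne0$. If $\zeta\ne1$, then $\zeta U_j-1=(\zeta-1)+\zeta(U_j-1)$ has an inverse of norm at most $p^{n+1}$. So $x_\nu=O(\epsilon)$ for $\nu\ne0$. For $\nu=0$ we get $t\,\partial x_0/\partial w_j=(\log U_j)x_0=O(\epsilon)$ for all $j$.

It follows that $x=yt^{a+n}+O(\epsilon)$, where $y$ is the coefficient of $t^{a+n}$ in $x$. Therefore $\chi(g)^{a+n}gy-y=O(\epsilon)$ for $g\in G'$. Define $M_1$ by $\lambda(y)=0$, with $\lambda:C\to K'$ as in Lemma~\ref{axC}. On $M_1$ the estimate in that lemma gives $y=O(\epsilon)$, and hence $x=O(\epsilon)$.
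\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The module $Q$ is provided by Theorem~\ref{rep} and Lemma~\ref{axgr}. Let $Y_r$ be the subspace on which $\Fitt_{r-1}(Q)$ vanishes and $\Fitt_r(Q)$ is the unit ideal. A morphism factors through $Y_r$ exactly when the pullback of $Q$ is locally free of rank $r$. This gives (2), and Lemma~\ref{artin} gives (1).
\end{proof}

\section{$\B_\ast$-admissible loci}\label{loci}

\subsection{Overview}

In this section $K$ is discretely valued and $G=\Gal_K$. We prove Theorem~\ref{B} first for $\ast\in\{\HT,\dR\}$, then for $\ast=\st$ with $k$ perfect, and then in general. Theorems \ref{C} and \ref{D} are deduced from it. The following formal observations will be used throughout.

\begin{lemma}\label{formal}
Let $P\subset\D_\ast(V)$ be a projective $A\ho K_\ast$-module of rank $d$.
\begin{enumerate}
\item If $P$ generates $(A\ho\B_\ast)\otimes_AV$, then $V$ is admissible, $P=\D_\ast(V)$, and $\D_\ast(V)$ commutes with base change to every Banach $A$-algebra.
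\item The hypothesis of (1) holds if $P$ pairs perfectly with a projective submodule of $\D_\ast(V^\vee)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the map $(A\ho\B_\ast)\otimes P\to(A\ho\B_\ast)\otimes V$ between projective modules of rank $d$. In (1) it is surjective, and in (2) it has a left inverse. In both cases it is an isomorphism. Now extend scalars to $A'$ and take invariants.
\end{proof}

\subsection{Hodge--Tate and de Rham loci}\label{htdr}

Fix $\ast\in\{\HT,\dR\}$ and $a\le b$. For a finite-dimensional $K$-linear representation $U$ of $G$, put
\[
D_n(U)=\bigl(U\otimes_K(t^a\B_\ast^+/t^a\Fil^n)\bigr)^G.
\]

\begin{lemma}\label{fiber}
\begin{enumerate}
\item We have $\dim D_n(U)\le\dim U$. If equality holds, then $D_{n+1}(U)\to D_n(U)$ is injective.
\item Let $U=K\otimes_{\Q_p}W$. Then $W$ is $\B_\ast$-admissible with weights in $[a,b]$ if and only if $\dim D_n(U)=\dim U$ for all $n>b-a$. In that case $\D_\ast(W)=D_n(U)$ for these $n$.
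\end{enumerate}
\end{lemma}
\begin{proof}
Put $h_m=\dim(U\otimes_Kt^a\gr^m)^G$. Since $(\Frac\B_{\HT})^G=K$, we have $\sum_mh_m\le\dim U$. By left exactness, $\dim D_n(U)\le\sum_{m<n}h_m$. If $\dim D_n(U)=\dim U$, then $h_m=0$ for $m\ge n$. This proves (1).

If the dimension condition in (2) holds, then the transition maps are bijective for $n>b-a$, so $W$ is admissible. Also $\sum_{m\le b-a}h_m=\dim U$, so the weights lie in $[a,b]$.

Conversely, let $W$ be admissible with weights in $[a,b]$. Applying $\ev$ to the Hodge--Tate comparison isomorphism shows that $W|_{\Gal_{K^{\pf}}}$ has the same weights. So $\ev(\D_\ast(W))\subset W\otimes t^a\B_\ast^{\nabla+}$. As $\D_\ast(W)$ is stable under the $\partial_j$, formula~\eqref{taylor} gives $\D_\ast(W)\subset W\otimes t^a\B_\ast^+$. Since $h_m=0$ for $m>b-a$, the map $\D_\ast(W)\to D_n(U)$ is injective for $n>b-a$. It is bijective by (1).
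\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for $\ast\in\{\HT,\dR\}$]
Let $Q_n$ represent $\D_\ast^{[a,a+n-1]}(V,-)$. Apply Lemma~\ref{fiber}(1) to $V\otimes_AK'$, where $K'$ runs through the residue fields of $A_K$ at maximal ideals. We find that $Q_n$ is locally generated by $d$ elements. So a base change of $Q_n$ is projective of rank $d$ exactly when $\Fitt_{d-1}(Q_n)$ maps to zero. Let $A_\ast^{[a,b]}$ be the quotient defined by the closed condition that these ideals of $A\ho K$ vanish for all $n>b-a$.

If $A\to B$ factors through this quotient, then $V_B$ is admissible with weights in $[a,b]$ by Lemma~\ref{fiber}(2). Conversely, suppose that $V_B$ has these properties. Then $\D_\ast(V_B)$ is projective of rank $d$ over $B\otimes K$, by faithfully flat descent from $B\otimes\B_\ast$. Lemmas \ref{fiber}(2) and \ref{artin} show that the Fitting ideals vanish in $B\otimes K$.

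Now suppose that $A=A_\ast^{[a,b]}$. The modules $\Hom(Q_n,A_K)$ with $n>b-a$ are projective of rank $d$ and commute with base change. Their transition maps are bijective on every fiber by Lemma~\ref{fiber}(1), so they are isomorphisms. Their limit is a projective submodule $P\subset\D_\ast(V)$ of rank $d$. At every $\Q_p$-finite point, $V^\vee$ is admissible with weights in $[-b,-a]$, so in the same way we obtain $P'\subset\D_\ast(V^\vee)$.

Let $K'$ be a residue field of $A_K$ and put $F=\Frac\B_\ast$. Since $F^G=K$, the map
\[
(P\otimes_{A_K}K')\otimes_KF\to(V\otimes_AK')\otimes_KF
\]
is injective, and therefore bijective. The same holds for $P'$. So the pairing $P\times P'\to A_K$ is perfect on every fiber, and Lemma~\ref{formal} applies.
\end{proof}

\subsection{Semi-stable and crystalline loci}

After a twist we may assume that $[a,b]=[0,h]$.

\subsubsection*{Perfect residue fields}

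Assume that $k$ is perfect. Fix a uniformizer $\pi$, and write $\B_{\st}^+=\B_{\cris}^+[\ell]$ with $\ell=\log[\pi^\flat]$ and $N=d/d\ell$. Let $\mathbf P=\bigoplus_{i\le h}\Acris\ell^i$, and put $D^\circ(T)=(T\otimes\mathbf P)^G$ for a lattice $T$. The constant in the next lemma does not depend on the rank of $T$.

\begin{lemma}\label{uniform}
There is an integer $c=c(K,h)$ with the following property. If $T$ is a $G$-stable lattice in a semi-stable representation with weights in $[0,h]$, then $p^ct^hT\subset\mathbf P\cdot D^\circ(T)$.
\end{lemma}
\begin{proof}
Embed $\mathfrak S=W(k)[[X]]$ in $\Acris$ by $X\mapsto[\pi^\flat]$. Let $E$ be the Eisenstein polynomial of $\pi$, of degree $e$. For $x\in T\otimes\B_{\st}$, let $x^\natural$ be its value at $\ell=0$. Fix a basis of $T$, of cardinality $r$.

We use the following facts about the Frobenius pullback of the Kisin module of $T$; see \cite[1.2.6, 2.1.5, 2.1.15]{kisin}, \cite[Theorem 3.2.2]{liu07}, and the summary in \cite[\S3]{liu10}. There are matrices $U\in\Mat_r(\Acris)$ and $\Phi\in\Mat_r(\mathfrak S)$ with
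\[
\varphi(U)=U\Phi,\qquad t^hU^{-1}\in\Mat_r(\Acris),\qquad\varphi(E)^h\Phi^{-1}\in\Mat_r(\mathfrak S).
\]
Put $\Phi_0=\Phi|_{X=0}$ and
\[
Y_n=\Phi\varphi(\Phi)\cdots\varphi^n(\Phi)\bigl(\Phi_0\varphi(\Phi_0)\cdots\varphi^n(\Phi_0)\bigr)^{-1},\qquad Y_{-1}=1.
\]
Then the columns of $U\lim_nY_n$ are $x_1^\natural,\dots,x_r^\natural$, for a basis $x_i$ of $\D_{\st}(T[1/p])$.

Below, \emph{bounded} means integral after multiplication by a power of $p$ that is independent of $T$. Since $\varphi(E)/p$ is a unit of $\Acris$, the matrices $Y_n-Y_{n-1}$ and $Y_n^{-1}-Y_{n-1}^{-1}$ have entries in $p^{-h(n+1)}X^{p^n}\Acris$. As $X^{p^n}$ is divisible by $\lfloor p^n/e\rfloor!$, both $\lim Y_n$ and its inverse are bounded. So the $x_i^\natural$ have bounded coordinates in $T$, and elements of $t^hT$ have bounded coordinates in the basis $x_i^\natural$.

The slopes of $\Phi_0$ lie in $[0,h]$, so $N^{h+1}=0$. For each $m\in\Z$ there is $g\in G$ with $g\ell=\ell+mt$, and then
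\[
g(x_i^\natural)=\sum_{n\le h}(-mt)^n(N^nx_i)^\natural/n!.
\]
Taking $m=0,\dots,h$ shows that $t(Nx_i)^\natural$ has bounded coordinates in $T$. Hence $t^{h+1}$ times the matrix of $N$ is bounded. That matrix has entries in $K_0$, so it is bounded itself. The lemma now follows from
\[
x_i=\sum_{n\le h}\ell^n(N^nx_i)^\natural/n!,\qquad x_i^\natural=\sum_{n\le h}(-\ell)^nN^nx_i/n!.\qedhere
\]
\end{proof}

Consider the closed two-sided ideals $\mathfrak a\subset\Z_p[[G]]$ for which $\Lambda_{\mathfrak a}=\Z_p[[G]]/\mathfrak a$, under left multiplication, is a lattice in a semi-stable representation with weights in $[0,h]$. They are stable under finite intersection, and they include the annihilator of every such representation. Let $\mathfrak I$ be their intersection. Fix an orthonormal basis $(b_i)$ of $\mathbf P$ over $W(k)$.

\begin{lemma}\label{universal}
Suppose that $\mathfrak I$ kills the family $V$. For every $v\in V$ there are elements $x_i\in(V\ho\mathbf P[1/p])^G$, tending to $0$, such that $p^ct^hv=\sum_ib_ix_i$.
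\end{lemma}
\begin{proof}
Apply Lemma~\ref{uniform} to $1\in\Lambda_{\mathfrak a}$. It gives $p^ct^h=\sum b_ix_{\mathfrak a,i}$, with $x_{\mathfrak a,i}\to0$ in $D^\circ(\Lambda_{\mathfrak a})$. The comparison map is injective, so the $x_{\mathfrak a,i}$ are unique. They are therefore compatible as $\mathfrak a$ varies.

Choose an open bounded $G$-stable lattice $V^\circ\subset V$ containing $v$. The annihilator of $V^\circ/p^n$ in $\Z_p[[G]]$ is open and contains $\mathfrak I$. By compactness it contains some $\mathfrak a$. The equivariant map $\Lambda_{\mathfrak a}\to V^\circ/p^n$ with $1\mapsto v$ sends $x_{\mathfrak a,i}$ to an invariant element of $(V^\circ/p^n)\otimes\mathbf P$. This element is independent of $\mathfrak a$, and it is zero for all but finitely many $i$. Let $x_i$ be its limit over $n$. The required identity holds modulo every power of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for $\ast=\st$ and $k$ perfect]
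Define $A_{\st}^{[0,h]}$ by the closed condition that $\mathfrak I$ kills $V$. Every semi-stable $V_B$ with weights in $[0,h]$ satisfies it. Conversely, if $\mathfrak I$ kills $V_B$, then Lemma~\ref{universal} gives $t^hV_B\subset\B_{\st}^+\cdot(V_B\otimes\B_{\st}^+)^G$. So $V_B$ is semi-stable with weights in $[0,h]$.

Suppose that $A=A_{\st}^{[0,h]}$. Then $V$ is a de Rham family by section~\ref{htdr}. Put $P=(V\ho\mathbf P[1/p])^G$. The map $K\otimes_{K_0}P\to\D_{\dR}(V)$ is injective, so the Banach module $P$ is finite over the noetherian ring $A\ho K_0$. By the open mapping theorem, the $x_i$ of Lemma~\ref{universal} are combinations of finitely many generators of $P$, with coefficients tending to $0$. Hence $P$ generates $(A\ho\B_{\st})\otimes_AV$.

It follows that $K\otimes_{K_0}P\to\D_{\dR}(V)$ becomes surjective over $A\ho\B_{\dR}$, so it is an isomorphism. Thus $P$ is projective of rank $d$, and Lemma~\ref{formal} applies.
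\end{proof}

\subsubsection*{Arbitrary residue fields}

If $V_B$ is semi-stable, then it is de Rham, and its restriction to $\Gal_{K^{\pf}}$ is semi-stable. By the cases already proved, we may pass to a quotient of $A$ and assume that the family $V$ has these two properties, with weights in $[0,h]$. Put
\[
R=A\ho K_0,\quad R'=A\ho K_0^{\pf},\quad D=\D_{\dR}(V),\quad D'=\D_{\st}(V|_{\Gal_{K^{\pf}}}).
\]
Applying $\ev$ to $\alpha_V$ and taking invariants gives
\[
D\otimes_RR'=\D_{\dR}(V|_{\Gal_{K^{\pf}}})=K\otimes_{K_0}D'.
\]
Pairing with the periods of $V^\vee$ shows that $\ev$ is a topological embedding on $D$. So (R1) and \eqref{taylor} give
\begin{equation}\label{decay}
\text{for }x\in D\text{ and fixed }n,\text{ the }\partial^Ix\text{ with }|I|=n\text{ tend to }0.
\end{equation}
By the Leibniz rule, the operators $\partial_j$ on $D$ are then bounded uniformly in $j$.

Let $\varepsilon$ be the projector of $K\otimes_{K_0}D'$ onto $D'$ given by the normalized trace of $K/K_0$. Consider the condition
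\begin{enumerate}
\item[(i)] $\varepsilon$ and $\varphi\varepsilon$ preserve the submodule $D$ of $D\otimes_RR'$.
\end{enumerate}
It is closed, since it says that finitely many elements of $D\otimes_R(R'/R)$ vanish. When it holds, $D_0=\varepsilon D$ is a projective $R$-module of rank $d$, with $D_0\otimes_RR'=D'$ and $K\otimes_{K_0}D_0=D$. Moreover $\varphi(D_0)$ generates $D_0$, as one checks over $R'$ and then over $A\ho\B_{\st}^\nabla$. We can then impose a second closed condition:
\begin{enumerate}
\item[(ii)] the $\partial_j$ preserve $D_0$, and $\partial_j\varphi=ps_j^{p-1}\varphi\partial_j$ on $D_0$.
\end{enumerate}
All of these objects commute with base change. If $V_B$ is semi-stable, then (i) and (ii) hold over $B$ by (R4), with $D_0=\D_{\st}(V_B)$.

\begin{lemma}\label{dwork}
If \textup{(i)} and \textup{(ii)} hold, then $D_0\subset\D_{\st}(V)$.
\end{lemma}
\begin{proof}
The map $\ev:D_0\to D'$ is continuous, and $D'$ lies in the Banach space $V\ho\mathbf P[1/p]$ formed for $K^{\pf}$. By (R2) and \eqref{taylor}, it suffices to show that $\partial^Ix\to0$ for every $x\in D_0$. We use Dwork's trick.

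Introduce variables $z_j$, and define
\[
\tau(x)=\sum_I\partial^Ix\cdot z^I/I!
\]
for $x$ in $R$ or $D_0$. Then $\tau(fx)=\tau(f)\tau(x)$. Let $S_0$ be the $K_0$-Banach algebra with orthonormal basis $z^I/I!$, and for $r\ge1$ let $S_r\supset S_0$ be the one with orthonormal basis $z^I/p^{r|I|}$. We must show that $\tau(D_0)\subset D_0\ho_{K_0}S_0$.

We have $\tau(R)\subset R\ho_{K_0}S_0$. Indeed, modulo $p^n$ an element of the Cohen ring is a polynomial in the $s_j$ whose coefficients are killed by all the $\partial_j$. By \eqref{decay} and the uniform bound on the $\partial_j$, we also have $\tau(D_0)\subset D_0\ho_{K_0}S_r$ for some $r$.

Extend $\varphi$ by $\varphi(z_j)=(s_j+z_j)^p-s_j^p$. Then $\varphi$ maps $S_{r+1}$ continuously to $S_r$, for every $r\ge0$. The series $\tau(x)$ is the unique series with constant term $x$ that is killed by all the operators $\partial/\partial z_j-\partial_j$. By (ii),
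\[
(\partial/\partial z_j-\partial_j)\varphi=ps_j^{p-1}\varphi\,(\partial/\partial z_j-\partial_j),
\]
so $\tau\varphi=\varphi\tau$. Since $\varphi(D_0)$ generates $D_0$, the inclusion $\tau(D_0)\subset D_0\ho S_{r+1}$ implies $\tau(D_0)\subset D_0\ho S_r$. We conclude by descending induction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{B}]
Define $A_{\st}^{[0,h]}$ by (i) and (ii). It has the required $\Q_p$-finite points, by Lemma~\ref{dwork} and the remark preceding it. Over this quotient $V^\vee$ is also semi-stable at every such point, so the same construction, applied after a twist, gives a module $D_0^\vee\subset\D_{\st}(V^\vee)$. The pairing between $D_0$ and $D_0^\vee$ is perfect, because it becomes the de Rham pairing after tensoring with $K$. So $V$ is semi-stable by Lemma~\ref{formal}.

Finally, let $A_{\cris}^{[0,h]}$ be the quotient of $A_{\st}^{[0,h]}$ on which the monodromy operator of $\D_{\st}(V)$ vanishes. Its $\Q_p$-finite points are the crystalline ones. Over it, the semi-stable periods of both $V$ and $V^\vee$ lie in $A\ho\B_{\cris}$, and Lemma~\ref{formal} applies again.
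\end{proof}

\subsection{Criteria for admissibility}

\begin{proof}[Proof of Theorem~\ref{C}]
Clearly (3) implies (2). By Lemma~\ref{formal}, it also implies (1) and the assertion about base change.

Assume (1). The points of $\Sp(A)$ are covered by the closed subspaces $\Sp(A_\ast^{[-n,n]})$. By Lemma~\ref{points}(1), applied to each irreducible component, one of these subspaces contains all the points. Every $V_B$ is a successive extension of fibers of $V$, so its weights also lie in $[-n,n]$. Hence $A=A_\ast^{[-n,n]}$, and (3) follows from Theorem~\ref{B}.

Assume (2), with submodule $P$, and suppose first that $\ast\in\{\HT,\dR\}$. Choose $a$ such that $P\subset V\ho t^a\B_\ast^+$. Choose finitely many maximal ideals of $A_K$ such that each associated prime lies in one of them. For large $m$, the fibers $U$ of $V$ at these ideals have $(U\otimes_Kt^a\gr^m)^G=0$. The module representing the invariants with coefficients in $t^a\gr^m$ then vanishes at these ideals, so it has no non-zero map to $A_K$. Thus $(V\ho t^a\gr^m)^G=0$ for large $m$.

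It follows that $P$ injects into $\Hom(Q_n,A_K)$ for all large $n$, with $Q_n$ as in section~\ref{htdr}. Over a local ring $S$ of $A_K$, write $Q_n$ as a quotient of $S^d$. The composite $P\to\Hom(Q_n,S)\subset S^d$ is injective, so its determinant is a non-zero-divisor. That determinant kills every relation of $Q_n$. Hence $Q_n$ is projective of rank $d$ for all large $n$, and Lemma~\ref{fiber}(2) gives (1).

Now let $\ast\in\{\st,\cris\}$. Since $K\otimes_{K_0}P$ injects into $\D_{\dR}(V)$, the family $V$ is de Rham, with weights in some $[a,b]$. The injection is an isomorphism away from an effective Cartier divisor $\Delta\subset\Sp(A_K)$. Let $\mathfrak p$ be an associated prime of $A$. Then $(A/\mathfrak p)_K$ embeds in $A_K$ as a module, so $\Delta$ is nowhere dense in $\Sp((A/\mathfrak p)_K)$. By Lemma~\ref{points}(2), there is a maximal ideal $\mathfrak m\supset\mathfrak p$ whose fiber does not meet $\Delta$.

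For every $n$, the image of $P$ spans $\D_{\dR}(V/\mathfrak m^nV)$ over $K$. So $V/\mathfrak m^nV$ is $\B_\ast$-admissible. The ideal defining $A_\ast^{[a,b]}$ therefore vanishes in the completion at $\mathfrak m$. As $\mathfrak p$ was arbitrary, the ideal is zero, and (3) holds.
\end{proof}

\subsection{Uniform potential semi-stability}

\begin{lemma}\label{ext}
Let $K$ be constantly ramified. A de Rham representation $W$ which is an extension of two semi-stable representations is semi-stable.
\end{lemma}
\begin{proof}
For perfect residue fields this follows from the $p$-adic monodromy theorem \cite[Th\'eor\`eme 6.2]{berger}. So $W|_{\Gal_{K^{\pf}}}$ is semi-stable.

Let $W_1\subset W$ and $W_2=W/W_1$ be semi-stable. Let $W'\subset\Hom(W_2,W)$ be the preimage of the scalars in $\Hom(W_2,W_2)$. Then $W$ is a quotient of $W'\otimes W_2$, and $W'$ is a de Rham extension of $\Q_p$ by $\Hom(W_2,W_1)$. So we may assume that $W_2=\Q_p$.

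Since $\partial_j\pi=0$ and $W_1$ is semi-stable, (R2) shows that $\partial^Iy\to0$ for every $y\in\D_{\dR}(W_1)$. By the Banach--Steinhaus theorem, the $\partial^I$ are uniformly bounded on this space. Let $x\in\D_{\dR}(W)$ lift $1$. The $\partial_jx$ lie in $\D_{\dR}(W_1)$, and they tend to $0$ by \eqref{decay}. Every $\partial^Ix$ with $I\ne0$ has the form $\partial^{I'}\partial_jx$, so $\partial^Ix\to0$.

The elements $\ev(\partial^Ix)$ therefore tend to $0$ in $\bigoplus_{i<e}\pi^i\D_{\st}(W|_{\Gal_{K^{\pf}}})$, where $e=[K:K_0]$. By \eqref{taylor}, $x$ lies in $W\otimes(K\otimes_{K_0}\B_{\st})$. Hence $\D_{\dR}(W)=K\otimes_{K_0}\D_{\st}(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Theorem~\ref{C}, the weights of $V$ lie in some $[a,b]$. Choose finitely many maximal ideals $\mathfrak m_i$ such that $A$ injects into the product of its completions at the $\mathfrak m_i$. By the main theorem of \cite{ohkubo}, every de Rham representation of $G$ is potentially semi-stable. So there is a finite extension $L/K$ over which all the $V/\mathfrak m_iV$ are semi-stable. We may take $L$ constantly ramified. By Lemma~\ref{ext}, all the $V/\mathfrak m_i^nV$ are semi-stable over $L$. The ideal of the semi-stable locus of $V|_{\Gal_L}$ is therefore zero, and Theorem~\ref{B} applies.
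\end{proof}

\section{Fields which are not discretely valued}\label{dense}

\subsection{Hodge--Tate periods}

\begin{proof}[Proof of Theorem~\ref{E}(1)]
Let $H$ be the kernel of the action of $\Gal_K$ on $V\oplus\Q_p(1)$. Then $\Gal_K/H$ is metrizable, and we may compute the invariants with $C^H(j)$ in place of $C(j)$. Lemma~\ref{axC} and Theorem~\ref{rep} provide the modules $Q_j$.

Suppose first that $C(j)^{\Gal_K}=0$ for all $j\ne0$. Then the invariants of $C((t))$, and hence those of $\Frac C[t^{\pm1}]$, are equal to $K$. So for a $K$-linear representation $U$, the map
\[
\bigoplus_j(U\otimes_KC(j))^{\Gal_K}\otimes_KC(-j)\to U\otimes_KC
\]
is injective. Thus $U\otimes_KC$ has the required form exactly when the terms with $a\le j\le b$ have total dimension $\dim U$. The proof of Theorem~\ref{B} in section~\ref{htdr} now applies to the ring $C[t^{\pm1}]$ and the single module $\bigoplus_{j=a}^bQ_j$. It produces $A'$ and a graded comparison isomorphism. The part of degree $0$ is the stated decomposition.

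Suppose instead that $C(j)$ has a non-zero invariant $xt^j$ with $j\ne0$. Choose $y\in C$ with $y^j=x$. The continuous cocycle $\chi(g)g(y)/y$ takes values in the $j$-th roots of unity, so it is trivial on an open subgroup. Hilbert's Theorem~90 then gives $C(1)\cong C$. In this case the same proof applies to the ring $C$ and the module $Q_0$.
\end{proof}

\subsection{Semi-stable and crystalline periods}

\begin{proof}[Proof of Theorem~\ref{E}(2)]
Put $G=\Gal_K$, $K_0=W(k)[1/p]$ and $\ell=\log[p^\flat]$. By Kummer theory, $H=H^1(G,\Q_p(1))$ is a Banach space whose unit ball is the image of $\varprojlim K^\times/K^{\times p^n}$. Let $U=(\B_{\cris}^+)^{\varphi=p}\oplus\Q_p\ell$. The fundamental exact sequence gives
\[
0\to\Q_pt\to U\to C\oplus\Q_p\to0,\qquad b+\lambda\ell\mapsto(\theta(b),\lambda).
\]
Since $U^G\subset K_0^{\varphi=p}=0$, the connecting map $\delta:K\oplus\Q_p\to H$ is injective. The extension of $\Q_p$ by $\Q_p(1)$ attached to a class in $\delta(K)$ is crystalline.

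We claim that every semi-stable class lies in the image of $\delta$. Such a class is represented by a cocycle $g\mapsto gb-b\in\Q_pt$ with $b\in\B_{\st}$. The element $(\varphi-p)b$ is invariant, and $\varphi-p$ is bijective on $K_0$, so we may assume that $\varphi b=pb$. Then $\lambda=db/d\ell$ is invariant and fixed by $\varphi$, so $\lambda\in\Q_p$. The image of $b-\lambda\ell\in\B_{\cris}^{\varphi=p}$ in $\B_{\dR}/\B_{\dR}^+$ is invariant, and hence zero. Therefore $b-\lambda\ell\in(\B_{\cris}^+)^{\varphi=p}$ and $b\in U$, which proves the claim.

For $f\in1+\mathfrak m_K$, the class $\delta(\log f)$ is the Kummer class of $f$, so it has norm at most $1$. In particular $\delta$ is continuous. Since the valuation is not discrete, $\log$ is unbounded on $1+\mathfrak m_K$. So $\delta$ is not bounded below, and its image is not closed by the open mapping theorem. As $\delta(K)$ has codimension $1$ in that image, the closure of $\delta(K)$ contains a class $\kappa$ outside the image.

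Write $\kappa=\sum_n\delta(x_n)$, with $x_n\in K$ and $\delta(x_n)\to0$. Represent the $\delta(x_n)$ by cocycles $\kappa_n$ tending uniformly to $0$. Choose increasing integers $m_n\ge0$ such that $|x_n|r^{m_n}\to0$ for every $r<1$. The continuous cocycle $\sum_n\kappa_nz^{m_n}$ defines an extension $V$ of $A=\Q_p\langle z\rangle$ by $A(1)$.

At a point with $|z|<1$ and residue field $E$, the class of $V$ is the image of $\sum z^{m_n}\otimes x_n\in E\otimes K$ under $1\otimes\delta$. So this fiber is crystalline. At $z=1$ the class is $\kappa$, and the fiber is not semi-stable.
\end{proof}

\begin{remark}
Let $K$ be the completion of the maximal tame extension of $\Q_p$, so that $\Gal_K$ is the wild inertia group. The tame inertia group has order prime to $p$, so we can average over its open subgroups. Hence, in a Banach representation of the inertia group, every vector fixed by $\Gal_K$ is a limit of vectors fixed by open subgroups. Applying this to $C(j)$ and to $t^{-n}\bigoplus_{i\le n}\B_{\cris}^+\ell^i$ shows that $K$ satisfies the hypotheses of Theorem~\ref{E}(2).
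\end{remark}

\end{document}
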